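\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}
\newcommand{\hf}{\tfrac12}
\newcommand{\KA}{K_{\rm Airy}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\stepcounter{section}\begin{center}{\bf\boldmath\Roman{section}. #1}\end{center}}
\numberwithin{equation}{section}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript
\begin{center}{\bf Edge Scaling of the GOE and GSE Matrix Kernels\\ from Mehler's Formula}\end{center}

\begin{abstract}
We give a short proof of the theorem of Tracy and Widom on the operator norm convergence of the
edge-scaled matrix kernels of the Gaussian orthogonal and symplectic ensembles. Mehler's formula
and the continuity theorem for Laplace transforms replace the asymptotics of Hermite polynomials.
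\end{abstract}

\head{Introduction}

At the edge of the spectrum the Gaussian Unitary Ensemble is governed by the kernel
\[\KA(x,y)=\int_0^\iy A(x+\la)\,A(y+\la)\,d\la,\qquad A={\rm Ai},\]
the scaling limit of the Hermite kernel. In the orthogonal and symplectic ensembles (GOE and GSE)
its role is played by $2\times2$ matrix kernels \cite{FNH}. Tracy and Widom \cite{TW3} proved that the
scaled finite $N$ matrix kernels approach these in trace norm. For GSE this holds on
$L^2\oplus L^2$ over any right half-line. For GOE it holds on weighted spaces, apart from a
Hilbert--Schmidt term which does not depend on $N$. It follows that the gap probabilities converge, and in
particular so does the distribution of the largest eigenvalue.

Their proof rests on the turning point asymptotics of the Hermite functions and their derivatives,
with bounds uniform on a half-line \cite{Ol}. These are inserted into an integral formula for the
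Hermite kernel, and the matrix entries are estimated in turn for each ensemble. The textbook
account \cite{AGZ}, the rates of convergence in \cite{JM} and the universality theorem of \cite{DG}
also start from asymptotics of orthogonal polynomials. Bornemann \cite{Bo} avoids such asymptotics in the
unitary case, but obtains only strong operator convergence, and points out the lack of an equally
short argument for the traces.

We prove the whole theorem with no Hermite asymptotics, and with no steepest descent or
Liouville--Green analysis in their place. At a pair of complex conjugate points the Hermite
kernel is the mass of a half-line for a \emph{positive} measure, whose Laplace transform is
elementary. This one formula, at real values of the Laplace variable, gives both the Airy limit
and exponential bounds in complex half-strips (Section III). Convergence of this kind survives
differentiation and integration, and it implies trace norm convergence, so all four matrix entries are
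handled at once. That settles GSE (Section IV). For GOE there remain some rank one terms, which
require only Wallis' product and a sign (Section V). We do not obtain rates of convergence.

Several ingredients are borrowed. Dean, Le Doussal, Majumdar and Schehr \cite{DLMS} derive the edge
limit from Mehler's formula by Laplace inversion along a complex contour, and a rigorous contour
analysis for eigenspace projections is in \cite{HZZ}. The use of positivity instead of inversion is
the classical Tauberian method of Karamata and Carleman; see \cite{DL} for a different Tauberian
argument at the edge. The Airy identity (\ref{LA}) is a form of one in \cite{Ok}, used for
diagonal bounds in \cite{Jo}. Mehler's formula at conjugate points is used to bound Hermite
functions in \cite{MZ}, and analyticity is used to control derivatives in \cite{AGZ}. The reduction of
the matrix kernels to the unitary one goes back to \cite{TW1,Wi,AFNM}. From \cite{TW3} we take the
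weighted spaces and the device of writing a kernel as an integral of rank one kernels.

\head{The finite $N$ kernels}

The functions $\ph_n(x)=(2^nn!\sqrt\pi)^{-1/2}H_n(x)\,e^{-x^2/2}$ satisfy, with $\ph_{-1}=0$,
\begin{equation}\label{ladder}
(x+\pl)\,\ph_n=\sqrt{2n}\;\ph_{n-1},\qquad (x-\pl)\,\ph_n=\sqrt{2n+2}\;\ph_{n+1}.
\end{equation}
Let $\ep$ denote both the function $\hf\,{\rm sgn}\,x$ and convolution with it on the whole line.
A subscript on an operator names the variable on which it acts. Put
\[\ph=(N/2)^{1/4}\ph_N,\qquad \psi=(N/2)^{1/4}\ph_{N-1},\]
\[S_N^0(x,y)=\sum_{n=0}^{N-1}\ph_n(x)\ph_n(y),\qquad S_N(x,y)=S_N^0(x,y)+\psi(x)\,\ep\ph(y),\]
and
\[L_N=\begin{pmatrix}S_N(x,y)&-\pl_yS_N(x,y)\\ \ep_xS_N(x,y)&S_N(y,x)\end{pmatrix},\qquad
E=\begin{pmatrix}0&0\\ \ep(x-y)&0\end{pmatrix}.\]
The GSE kernel is $K_N=\hf L_N$ with $N$ odd, and the GOE kernel is $K_N=L_N-E$ with $N$
even.\footnote{In this indexing GSE has $(N-1)/2$ eigenvalues and weight $e^{-x^2}$, while GOE has
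$N$ eigenvalues and weight $e^{-x^2/2}$.} The only fact we need about the ensembles is that a
measurable set $J$ is free of eigenvalues with probability $\sqrt{\det(I-K_N\chi_J)}$, the
determinant being given by its Fredholm series (\cite{TW2}, Secs.~8 and 9).

The edge scaling is
\[\tau(x)=\sqrt{2N}+\tau'x,\qquad \tau'=2^{-1/2}N^{-1/6}.\]
We write $\delta=N^{-1/3}$, so that $\tau'^2=\delta/2$ and $\sqrt{2N}\,\tau'=1/\delta$. The scaled
kernel $K_N^\tau$ is $\tau'K_N(\tau(x),\tau(y))$ conjugated by ${\rm diag}(\tau',1)$, which puts a
further factor $\tau'$ in the upper right entry and $1/\tau'$ in the lower left. Neither step alters
the Fredholm series, so
\begin{equation}\label{prob}
{\rm Prob}\,(\text{no eigenvalue in }\tau(J))=\sqrt{\det(I-K_N^\tau\chi_J)}.
\end{equation}

We fix a real $s$ and take $J\subset(s,\iy)$. Kernels will act on functions on $(s,\iy)$ by
integration against Lebesgue measure. For GSE the space is $L^2\oplus L^2$. For GOE it is
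$L^2(\rho)\oplus L^2(\rho^{-1})$, where $\rho$ is any weight such that
\begin{equation}\label{rho}
\int_s^\iy\rho(x)^{-1}dx<\iy,\qquad \int_s^\iy e^{-\alpha x}\rho(x)\,dx<\iy\quad\text{for some }\alpha>0.
\end{equation}
This includes the weights of polynomial growth in \cite{TW3}. By the first condition $E$ is
Hilbert--Schmidt. For a Hilbert--Schmidt matrix $K$ with trace class diagonal entries one sets
\begin{equation}\label{det}
\det(I-K)={\det}_2(I-K)\;e^{-{\rm tr}\,K_{11}-{\rm tr}\,K_{22}},
\end{equation}
which is the ordinary determinant when $K$ is trace class.\footnote{The diagonal entries of
$K_N^\tau\chi_J$ have finite rank, so the Hilbert--Carleman series for ${\det}_2$ shows that
(\ref{det}) is the Fredholm series in (\ref{prob}), whatever $\rho$ is.} Since ${\det}_2$ is
continuous in Hilbert--Schmidt norm (\cite{GK}, Sec.~IV.2), the determinants converge whenever
the difference of the kernels tends to zero in trace norm.

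We now express $K_N^\tau$ through
\[k_N(x,y)=\tau'S_N^0(\tau(x),\tau(y)),\qquad p_N=\tau'\ph\circ\tau,\qquad q_N=\tau'\psi\circ\tau.\]
The scaling leaves $E$ as it is, and in $L_N$ it just replaces $S_N$ by
$S_N^\tau=k_N+q_N(x)\,\ep p_N(y)$. By (\ref{ladder}) the sum for $(y-\pl_y-x-\pl_x)S_N^0$ telescopes
to $2\psi(x)\ph(y)$. In scaled variables this reads
\begin{equation}\label{qp}
q_N(x)\,p_N(y)=\hf\bigl(\tfrac\delta2(y-x)-\pl_x-\pl_y\bigr)\,k_N(x,y).
\end{equation}
Hence the upper right entry $G_N=-\pl_yS_N^\tau$ is
\begin{equation}\label{G}
G_N=-\pl_yk_N-q_N(x)\,p_N(y)=\hf\bigl(\pl_x-\pl_y+\tfrac\delta2(x-y)\bigr)\,k_N,
\end{equation}
which is antisymmetric.

The other entries are integrals of this one. Let $Tf(x)=\int_0^\iy f(x+u)\,du$, so that
$\ep f=\hf\int_{\mathbb R}f-Tf$, and put
\[c_N=\hf\int_{\mathbb R}\ph,\qquad g_N=c_N\,q_N.\]
Then $S_N^\tau=T_yG_N+g_N(x)$. From (\ref{G}) we get $\int_{\mathbb R}G_N\,dy=-2g_N(x)$, and so
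$\int_{\mathbb R}G_N\,dx=2g_N(y)$ by antisymmetry. Also $\int_{\mathbb R}g_N=0$, because one of
$\ph,\psi$ is odd. Therefore
\[\ep_xS_N^\tau=Tg_N(y)-T_xT_yG_N-Tg_N(x).\]
For odd $N$ we have $c_N=0$. So with the notation
\[M(G)=\begin{pmatrix}T_yG&G\\-T_xT_yG&-T_xG\end{pmatrix},\qquad
R(g)=\begin{pmatrix}g(x)&0\\Tg(y)-Tg(x)&g(y)\end{pmatrix}\]
the two kernels are
\begin{equation}\label{KN}
K_N^\tau=\hf M(G_N)\quad\text{(GSE)},\qquad K_N^\tau=M(G_N)+R(g_N)-E\quad\text{(GOE)}.
\end{equation}

\head{Scaling the Hermite kernel at the edge}

For $m=1,2,\ldots$ let $\Omega_m$ be the half-strip $\re z\ge-m$, $|\im z|\le m$, and for an entire
function $F$ of two variables let
\[[F]_m=\sup_{x,y\in\Omega_m}e^{m\re(x+y)}\,|F(x,y)|.\]
We write $F_N\Rightarrow F$ if $[F]_m<\iy$ and $[F_N-F]_m\to0$ for every $m$, and similarly for
functions of one variable. The aim of this section is to show that $k_N\Rightarrow\KA$.

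Fix a complex number $z=a+ib$. Let $\mu_N$ be the measure on the real line with mass
$\tau'|\ph_n(\tau(z))|^2$ at the point $(N-n-\hf)\,\delta$ for each $n\ge0$, and let
$d\mu=|A(z+\la)|^2\,d\la$. Then
\[k_N(z,\bar z)=\mu_N(0,\iy),\qquad \KA(z,\bar z)=\mu(0,\iy).\]
We compare the Laplace transforms of these measures at $t>0$.

Mehler's formula (\cite{AAR}, Sec.~6.1) states that for $h>0$ and complex $x,y$,\footnote{The usual
proof covers complex arguments. One substitutes
$H_n(x)=\pi^{-1/2}e^{x^2}\int(-2iu)^ne^{-u^2+2ixu}du$, sums under the absolutely convergent double
integral, and evaluates a Gaussian integral.}
\[\sum_{n=0}^\iy e^{-(2n+1)h}\ph_n(x)\ph_n(y)=\frac1{\sqrt{2\pi\sinh2h}}
\exp\Bigl\{-\frac{(x+y)^2}4\tanh h-\frac{(x-y)^2}4\coth h\Bigr\}.\]
Take $x=\tau(z)$, $y=\tau(\bar z)$ and $h=t\delta/2$. As $\tau(a)^2=2N+2a/\delta+\delta a^2/2$, we
find that $\int e^{t\la}d\mu_N$ equals
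\begin{equation}\label{LN}
\sqrt{\frac\delta{4\pi\sinh2h}}\;\exp\Bigl\{2N(h-\tanh h)
-\Bigl(\frac{2a}\delta+\frac{\delta a^2}2\Bigr)\tanh h+\frac{\delta b^2}2\coth h\Bigr\}.
\end{equation}

For $\mu$ we use the defining integral of the Airy function, in the form
\[e^{t\la/2}A(z+\la)=\frac1{2\pi}\int_{\mathbb R}e^{w^3/3-zw}\,e^{-i\la v}\,dv,\qquad w=\frac t2+iv.\]
It shows that $A(z)=O(e^{-t\re z/2})$ in horizontal strips, so $\KA$ is entire. By Plancherel's
theorem it also gives
\begin{equation}\label{LA}
\int e^{t\la}d\mu=\frac1{2\pi}\int_{\mathbb R}e^{t^3/12-tv^2-ta+2bv}\,dv
=\frac1{\sqrt{4\pi t}}\,\exp\Bigl\{\frac{t^3}{12}-ta+\frac{b^2}t\Bigr\}.
\end{equation}

Since $\tanh h=h-h^3/3+O(h^5)$ and $Nh^3=t^3/8$, the limit of (\ref{LN}) as $N\to\iy$ is
(\ref{LA}). The continuity theorem \cite{Cu} says that probability measures converge weakly to a given
one if their moment generating functions converge to its own, and are finite, in a neighborhood of zero.
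We apply it to $e^\la d\mu_N$ and $e^\la d\mu$, divided by their total masses, which also converge. The function
$e^{-\la}\chi_{(0,\iy)}(\la)$ is bounded, and continuous off a $\mu$-null set. Integrating it gives
\begin{equation}\label{diag}
k_N(z,\bar z)\to\KA(z,\bar z)\qquad\text{for every complex }z.
\end{equation}

The same formula supplies the bounds, since $k_N(z,\bar z)\le\int e^{t\la}d\mu_N$. Let
$z\in\Omega_m$, take $t=2m+1$, and discard the nonpositive term in $a^2$ from the exponent in
(\ref{LN}). The coefficient of $-a$ tends to $2m+1$ and everything else stays bounded. So for large $N$
we have $k_N(z,\bar z)\le C_me^{-2ma}$ throughout $\Omega_m$. The Schwarz inequality
$|k_N(x,y)|^2\le k_N(x,\bar x)\,k_N(y,\bar y)$ turns this into
\begin{equation}\label{bound}
[k_N]_m\le C_m\qquad\text{for large }N.
\end{equation}

By Montel's theorem the $k_N$ are a normal family on $\mathbb C^2$. If $F$ is a subsequential
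limit then $(F-\KA)(a+ib,a-ib)$ is entire in $(a,b)$ and, by (\ref{diag}), vanishes for real $a,b$.
Hence $F=\KA$. Thus $k_N\to\KA$ uniformly on compact sets, and $\KA$ too satisfies (\ref{bound}).
On the part of $\Omega_m\times\Omega_m$ where $\re(x+y)>r$ we have
$e^{m\re(x+y)}|k_N-\KA|\le2C_{m+1}e^{-r}$ for large $N$, and the remaining part is compact. This proves
\begin{equation}\label{main}
k_N\Rightarrow\KA.
\end{equation}

\head{Scaling GSE at the edge}

The relation $\Rightarrow$ has two useful properties. First, it is preserved by $\pl_x,\pl_y$, by
$T_x,T_y$, and by multiplication by $x$ or $y$. Indeed each of these operations $D$ satisfies
$[DF]_m\le C\,[F]_{m+1}$. For the derivatives this is Cauchy's estimate on circles of radius one, and
for the others it is immediate.

Second, it implies convergence in trace norm from $L^2(\rho_1)$ to $L^2(\rho_2)$, for any
$\rho_1,\rho_2$ among $1,\rho,\rho^{-1}$. To see this let $\chi_u$ be the indicator function of
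$(s,u)$. If all $[F]_m$ are finite then for $x,y>s$
\[F(x,y)=\int_s^\iy\!\!\int_s^\iy\pl_u\pl_vF(u,v)\;\chi_u(x)\,\chi_v(y)\,du\,dv.\]
A rank one kernel $f_2(x)f_1(y)$ from $L^2(\rho_1)$ to $L^2(\rho_2)$ has trace norm
\begin{equation}\label{rank}
\|f_2\|_{L^2(\rho_2)}\,\|f_1\|_{L^2(1/\rho_1)},
\end{equation}
and by (\ref{rho}) the norm of $\chi_u$ is $O(e^{\alpha u})$ for each of the three weights. So the
trace norm of $F$ is at most
\[C\int_s^\iy\!\!\int_s^\iy|\pl_u\pl_vF(u,v)|\,e^{\alpha(u+v)}\,du\,dv\le C'\,[F]_m\]
for a sufficiently large fixed $m$, as required.

Now $(\pl_x+\pl_y)\KA=-A(x)A(y)$, so (\ref{qp}), (\ref{G}) and (\ref{main}) give
\begin{equation}\label{qplim}
q_N(x)\,p_N(y)\Rightarrow\hf A(x)A(y),
\end{equation}
\[G_N\Rightarrow G:=-\pl_y\KA(x,y)-\hf A(x)A(y).\]
By the two properties, for $N$ of either parity,
\begin{equation}\label{M}
M(G_N)\to M(G)\quad\text{in trace norm on }L^2\oplus L^2\text{ and on }L^2(\rho)\oplus L^2(\rho^{-1}).
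\end{equation}

It remains to write out $M(G)$. Its upper left and lower left entries are
\begin{align*}
S_4(x,y)&=\KA(x,y)-\hf A(x)\int_y^\iy A(u)\,du,\\
IS_4(x,y)&=-\int_x^\iy\KA(u,y)\,du+\hf\int_x^\iy A(u)\,du\int_y^\iy A(u)\,du,
\end{align*}
and its lower right entry is $S_4(y,x)$, since $G$ is antisymmetric. In view of (\ref{KN}) and
(\ref{prob}) we have the symplectic half of the theorem.

\medskip\noindent{\it For every $s$, as $N\to\iy$ through odd values,
\[K_N^\tau\to K_{\rm GSE}:=\frac12\begin{pmatrix}S_4(x,y)&G(x,y)\\IS_4(x,y)&S_4(y,x)\end{pmatrix}\]
in trace norm on $L^2(s,\iy)\oplus L^2(s,\iy)$. If $J$ is measurable and bounded below, the
probability that $\tau(J)$ contains no eigenvalue converges to
$\sqrt{\det(I-K_{\rm GSE}\,\chi_J)}$.}

\head{Scaling GOE at the edge}

Let $N$ be even. Because of (\ref{KN}) and (\ref{M}), only $R(g_N)$ is left, and for this we need
the limits of the two factors in $g_N=c_Nq_N$.

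The first relation in (\ref{ladder}), with $n=N$ and $x=\sqrt{2N}$, says that
$q_N(0)=p_N(0)+\delta\,p_N'(0)$. So applying $1+\delta\,\pl_y$ to (\ref{qplim}) and setting $y=0$
gives
\[q_N(x)\,q_N(0)\Rightarrow\hf A(x)A(0).\]
Here $A(0)>0$, and $q_N(0)>0$ as well.\footnote{Adding the relations (\ref{ladder}) gives
$\sqrt{2n+2}\,\ph_{n+1}=2x\ph_n-\sqrt{2n}\,\ph_{n-1}$. At $x=\sqrt{2N}$ this yields
$0<\ph_0\le\ph_1\le\cdots\le\ph_N$ by induction.} Taking $x=0$ shows that $q_N(0)\to A(0)/\sqrt2$,
and then $q_N\Rightarrow A/\sqrt2$.

Subtracting the relations (\ref{ladder}) and integrating gives
$\sqrt{n+1}\int_{\mathbb R}\ph_{n+1}=\sqrt n\int_{\mathbb R}\ph_{n-1}$. Since
$\int_{\mathbb R}\ph_0=\sqrt2\,\pi^{1/4}$, we see that $c_N>0$ and, by Wallis' product,
\[c_N^2=\sqrt{\frac{\pi N}8}\;\frac{1\cdot3\cdots(N-1)}{2\cdot4\cdots N}\to\frac12.\]

Hence $g_N\Rightarrow\hf A$ and $Tg_N\Rightarrow\hf TA$. By (\ref{rho}) both limits hold in
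$L^2(\rho)$ and in $L^2(\rho^{-1})$. Each of the four terms in $R(g_N)$ is a rank one kernel with
one factor $g_N$ or $Tg_N$ and the other the constant function $1$. In every case (\ref{rank})
measures the constant in $L^2(\rho^{-1})$, where its norm is finite. So $R(g_N)\to R(\hf A)$ in
trace norm.

The upper left and lower left entries of $M(G)+R(\hf A)$ are
\[S_1(x,y)=S_4(x,y)+\hf A(x),\qquad IS_1(x,y)=IS_4(x,y)+\hf\int_y^xA(u)\,du,\]
and we have the orthogonal half of the theorem.

\medskip\noindent{\it For every $s$ and every weight $\rho$ satisfying (\ref{rho}), the kernel
\[K_{\rm GOE}:=\begin{pmatrix}S_1(x,y)&G(x,y)\\IS_1(x,y)-\ep(x-y)&S_1(y,x)\end{pmatrix}\]
is Hilbert--Schmidt on $L^2(\rho)\oplus L^2(\rho^{-1})$ with trace class diagonal entries, and
$K_N^\tau-K_{\rm GOE}\to0$ in trace norm as $N\to\iy$ through even values. If $J$ is measurable and
bounded below, the probability that $\tau(J)$ contains no eigenvalue converges to
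$\sqrt{\det(I-K_{\rm GOE}\,\chi_J)}$, with the determinant defined by (\ref{det}).}

\end{document}
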